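\documentclass[oneside,10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\providecommand{\abs}[1]{\left\lvert #1 \right\rvert}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\title{A short proof of the continuity of the entropy\\ of Japanese continued fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $h(\alpha)$ be the Kolmogorov--Sinai entropy of Nakada's continued fraction map $T_\alpha$. We give a short proof that $h$ is continuous on $(0,1]$ and tends to $0$ with $\alpha$. We write $1/h(\alpha)$ as an alternating series of integrals with respect to the Gauss measure. One elementary inequality between consecutive terms of this series then gives both statements.
\end{abstract}

\section{Introduction}

For $\alpha\in(0,1]$ put $I_\alpha=[\alpha-1,\alpha]$, and define $T_\alpha:I_\alpha\to I_\alpha$ by $T_\alpha(0)=0$ and
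\[
T_\alpha(x)=\frac1{\abs{x}}-\left\lfloor\frac1{\abs{x}}+1-\alpha\right\rfloor,\qquad x\neq0 .
\]
This family, due to H.~Nakada \cite{Nak}, generates the \emph{Japanese} or \emph{$\alpha$-continued fractions}. Each $T_\alpha$ preserves exactly one absolutely continuous probability measure $\mu_\alpha$, and we write $h(\alpha)$ for the corresponding entropy. It was computed in \cite{Nak} for $\alpha\geq\frac12$, and by Moussa, Cassa and Marmi \cite{MCM} for $\sqrt2-1\leq\alpha\leq\frac12$. For smaller parameters it is not even monotone \cite{NN}.

\medskip
The theorem that $h$ is continuous and tends to $0$ at the origin was stated by L.~Luzzi and S.~Marmi \cite{LM}. Their argument for continuity relies on a Lasota--Yorke inequality that is uniform in $\alpha$, and G.~Tiozzo \cite{Ti} found a gap in its proof. He proved the inequality in another way and, using the Keller--Liverani stability theorem, obtained H\"older continuity with every exponent less than $\frac12$. Kraaikamp, Schmidt and Steiner \cite{KSS} gave a different proof. They showed that $\pi^2/(6h(\alpha))$ is the measure of the domain of a planar natural extension, and they controlled this fractal domain through a combinatorial study of the orbits of $\alpha$ and $\alpha-1$. The limit at the origin is obtained in \cite{LM} by a separate argument, based on uniform two-sided bounds for the invariant densities of a family of jump transformations. The rate of decay was estimated by Nakada and Natsui \cite{NN}.

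\medskip
The proof given here works with a single dynamical system, the Gauss map, and the parameter enters only through the function being integrated. It needs no estimates of variation, no spectral theory, no natural extension and no information on the orbits of the endpoints.

Its starting point is not new. The conversion between $\alpha$-expansions and regular expansions (Lemma \ref{orbit}) appears in various forms in \cite{NN} and \cite[\S\,4]{KSS}, and in \cite{KSS} the two entropies are compared by Abramov's formula. The work closest to ours is that of Dajani, Kraaikamp and Sanderson \cite{DKS}, who obtain the natural extension of $T_\alpha$ by inducing that of the Farey map. Their inducing region is described by the parity of a hitting time of $[0,\alpha)$, and the same parity lies behind the alternating signs below. Alternating sums of partial quotients also occur as the matching index of Carminati and Tiozzo \cite{CT}. What we add is the series of Proposition \ref{formula}, and the observation that Lemma \ref{hole} suffices to deduce the whole theorem from it.

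\medskip
The theorem is proved in \S\,\ref{main_section}. In the Appendix we check the standard facts on $\mu_\alpha$ that underlie the definition of $h$, so that no earlier result on the maps $T_\alpha$ with $\alpha<1$ is assumed.

\section{Continuity of the entropy}\label{main_section}

\begin{theorem}\label{main}
The entropy $h(\alpha)$ is a continuous function of $\alpha\in(0,1]$, and $h(\alpha)\to0$ as $\alpha\to0^+$.
\end{theorem}

We begin by recalling the following well-known facts (see \cite{BDV,LM}; a proof is included in the Appendix). Put $\ell(x)=-2\log\abs{x}$, so that $\ell=\log\abs{T_\alpha'}$.

\begin{lemma}[Rohlin's formula]\label{rohlin}
For $\alpha\in(0,1]$, the map $T_\alpha$ has a unique absolutely continuous invariant probability measure $\mu_\alpha$. Its density is bounded, and $h(\alpha)=\int\ell\,d\mu_\alpha$.
\end{lemma}

The plan is as follows. An orbit of $T_\alpha$ follows an orbit of the Gauss map, skipping some points and inserting others, and the sums of $\ell$ along the two orbits agree. The entropies therefore differ only by a change of time. We express the elapsed time as a Birkhoff sum for the Gauss map, and study its mean value as a function of $\alpha$.

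\subsection{Notations}

Rational points form an invariant null set and are discarded throughout. Let $G(t)=\{1/t\}$ be the Gauss map on $(0,1)$, where $\{\cdot\}$ is the fractional part, and let $d\nu=dt/(1+t)$, a measure of total mass $\log2$. We use the classical facts that $\nu$ is $G$-invariant and ergodic, and that $\int\ell\,d\nu=\pi^2/6$ (see \cite{IK}).

Given $\alpha\in(0,1]$, define three functions of $t\in(0,1)$ by the table
\[
\begin{array}{c|ccc}
 & p(t) & R(t) & \tau(t)\\ \hline
t<\alpha & t & G(t) & 1\\
t\geq\alpha & t-1 & G^2(t) & \lfloor1/t\rfloor
\end{array}
\]
Note that $1\leq\tau\leq1/\alpha$. The map $p$ is a bijection onto $[\alpha-1,\alpha)$ which preserves the Lebesgue measure $m$, and
\begin{equation}\label{Tp}
T_\alpha(x)=p\left(\left\{1/\abs{x}\right\}\right),
\end{equation}
because both sides lie in $[\alpha-1,\alpha)$ and are congruent to $1/\abs{x}$ modulo $1$. Finally, for $f\in L^1(\nu)$ and $k\geq0$ we set
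\[
Qf=\chi_{[\alpha,1)}\cdot(f\circ G),\qquad b_k=b_k(\alpha)=\int Q^k\tau\,d\nu .
\]

\subsection{A series for the entropy}

\begin{proposition}\label{formula}
For every $\alpha\in(0,1]$,
\[
h(\alpha)=\frac{\pi^2}{6M(\alpha)},\qquad\text{where}\quad M(\alpha)=b_0-b_1+b_2-b_3+\cdots>0 .
\]
\end{proposition}

Two short computations are needed. The first describes the change of time, and the second is the key estimate.

\begin{lemma}\label{orbit}
For every irrational $t\in(0,1)$,
\[
T_\alpha^{\tau(t)}(p(t))=p(R(t))\qquad\text{and}\qquad\sum_{0\leq j<\tau(t)}\ell\big(T_\alpha^j(p(t))\big)=\ell(t)+Q\ell(t).
\]
\end{lemma}

\begin{lemma}\label{hole}
For every nonnegative $f\in L^1(\nu)$,
\[
\frac\alpha2\int f\,d\nu\;\leq\;\int f\,d\nu-\int Qf\,d\nu\;\leq\;2\alpha\int f\,d\nu .
\]
\end{lemma}

In particular, taking $f=Q^k\tau$, we get
\begin{equation}\label{key}
\frac\alpha2\,b_k\leq b_k-b_{k+1}\leq2\alpha\,b_k\qquad(k\geq0).
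\end{equation}

\begin{proof}[\textbf{Proof of Proposition \ref{formula}}]
By Lemma \ref{hole}, $Q$ has norm at most $1-\frac\alpha2$ on $L^1(\nu)$. Hence $1+Q$ has the inverse $\sum_{k\geq0}(-Q)^k$, and $M(\alpha)=\int(1+Q)^{-1}\tau\,d\nu$. By (\ref{key}) the $b_k$ decrease, and $M(\alpha)\geq b_0-b_1>0$.

For $t\in(0,1)$ write $R^i(t)=G^{n_i}(t)$, where $n_0=0$ and $n_{i+1}-n_i$ is $1$ if $R^i(t)<\alpha$ and $2$ otherwise. Let $u\in L^1(\nu)$ and $v=(1+Q)^{-1}u$. The equation $u=v+Qv$ says that $u=v$ on $(0,\alpha)$ and $u=v+v\circ G$ on $[\alpha,1)$. Thus, for almost every $t$,
\[
\sum_{j<i}u(R^j(t))=\sum_{n<n_i}v(G^n(t))\qquad\text{for all }i,
\]
and the ergodic theorem for $G$ gives
\begin{equation}\label{limit}
\lim_{i\to\infty}\frac1{n_i}\sum_{j<i}u(R^j(t))=\frac1{\log2}\int(1+Q)^{-1}u\,d\nu .
\end{equation}
Put $x=p(t)$ and $N_i=\sum_{j<i}\tau(R^j(t))$. We apply Lemma \ref{orbit} $i$ times, and then (\ref{limit}) with $u=\ell+Q\ell$ and with $u=\tau$. For Lebesgue almost every $x\in I_\alpha$ we obtain
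\[
\frac1{N_i}\sum_{n<N_i}\ell(T_\alpha^n(x))=\frac{\sum_{j<i}(\ell+Q\ell)(R^j(t))}{\sum_{j<i}\tau(R^j(t))}\;\longrightarrow\;\frac{\int\ell\,d\nu}{M(\alpha)}=\frac{\pi^2}{6M(\alpha)} .
\]
On the other hand, by Birkhoff's theorem and Lemma \ref{rohlin}, the averages of $\ell$ under $T_\alpha$ converge $\mu_\alpha$-almost everywhere to a function whose integral is $h(\alpha)$. This function must be the constant $\pi^2/(6M(\alpha))$.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma \ref{orbit}}]
For $t<\alpha$ both claims are immediate from (\ref{Tp}). For $t\geq\alpha$ write $t=1/(a+s)$, with $a=\tau(t)$ and $s=G(t)$. The points $t_i=1/(i+s)$, $1\leq i\leq a$, all lie in $[t,1)\subseteq[\alpha,1)$, so
\[
\abs{p(t_i)}=1-t_i=\frac{i-1+s}{i+s},\qquad\frac1{\abs{p(t_i)}}=1+\frac1{i-1+s}.
\]
By (\ref{Tp}), $T_\alpha$ sends $p(t_i)$ to $p(t_{i-1})$ if $i\geq2$, and $p(t_1)$ to $p(G(s))=p(R(t))$. Since $t_a=t$, this is the first claim. The second follows by taking logarithms in the telescoping product $\prod_{i=1}^a\abs{p(t_i)}=s/(a+s)=t\,G(t)$.
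\end{proof}

\begin{proof}[\textbf{Proof of Lemma \ref{hole}}]
As $\nu$ is $G$-invariant, the middle term equals $\int_0^\alpha f\circ G\,d\nu$. For $s\in(0,1)$ let $r(s)\geq1$ be the least integer with $r(s)+s>1/\alpha$. Substituting $t=1/(n+s)$ on each branch of $G$, we find
\[
\int_0^\alpha f\circ G\,d\nu=\int_0^1\sum_{n\geq r(s)}\frac{f(s)\,ds}{(n+s)(n+s+1)}=\int_0^1\frac{1+s}{r(s)+s}\,f(s)\,d\nu(s).
\]
Since $\frac1\alpha<r(s)+s\leq\frac1\alpha+1\leq\frac2\alpha$, the last fraction lies between $\frac\alpha2$ and $2\alpha$.
\end{proof}

\subsection{Continuity on $(0,1]$}

Fix $\delta>0$ and let $\delta\leq\alpha<\beta\leq1$. The integrand of $b_k(\alpha)$ is
\[
Q^k\tau(t)=\tau(G^k(t))\prod_{j=0}^{k-1}\chi_{[\alpha,1)}(G^j(t)).
\]
This function and the corresponding one for $\beta$ take values in $[0,1/\delta]$. They agree unless one of the points $t,G(t),\dots,G^k(t)$ lies in $[\alpha,\beta)$, and by invariance this happens on a set of $\nu$-measure at most $(k+1)(\beta-\alpha)$. Together with the first inequality in (\ref{key}), this gives
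\begin{equation}\label{terms}
\abs{b_k(\alpha)-b_k(\beta)}\leq\frac{k+1}\delta\,(\beta-\alpha),\qquad0\leq b_k\leq\frac1\delta\left(1-\frac\delta2\right)^k\ \text{ on }[\delta,1].
\end{equation}
So on $[\delta,1]$ the positive function $M$ is the sum of a uniformly convergent series of continuous functions. By Proposition \ref{formula}, $h$ is continuous on $[\delta,1]$, and hence on $(0,1]$.

\subsection{The limit as $\alpha\to0$}

Using in turn the first inequality in (\ref{key}), the monotonicity of the $b_k$, and the second inequality in (\ref{key}), we have
\[
M(\alpha)=\sum_{k\geq0}(b_{2k}-b_{2k+1})\geq\frac\alpha2\sum_{k\geq0}b_{2k}\geq\frac\alpha4\sum_{k\geq0}b_k\geq\frac18\sum_{k\geq0}(b_k-b_{k+1})=\frac{b_0}8 .
\]
Moreover $\lfloor1/t\rfloor\geq1/(2t)$ on $(0,1)$, so
\[
b_0\geq\int_\alpha^1\frac{\lfloor1/t\rfloor}{1+t}\,dt\geq\frac14\log\frac1\alpha .
\]
Therefore $0<h(\alpha)\leq\dfrac{16\pi^2}{3\log(1/\alpha)}$ for $\alpha<1$, and Theorem \ref{main} is proved.\qed

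\begin{remark}
The estimates (\ref{terms}) also give a modulus of continuity. Use the first for $k<\frac2\delta\log\frac1{\beta-\alpha}$ and the second for the remaining $k$. Since $M$ is bounded away from $0$, we get
\[
\abs{h(\alpha)-h(\beta)}\leq C_\delta\,(\beta-\alpha)\left(1+\log^2(\beta-\alpha)\right),\qquad\delta\leq\alpha<\beta\leq1 .
\]
In particular $h$ is locally H\"older continuous with every exponent less than $1$, which improves on the exponents obtained in \cite{Ti}.
\end{remark}

\begin{remark}
If $\alpha>\frac{\sqrt5-1}2$, then $\tau\equiv1$ and $G$ maps $[\alpha,1)$ into $(0,\alpha)$. The series reduces to $b_0-b_1=\log(1+\alpha)$, and we recover Nakada's value of the entropy. For general $\alpha$, comparison with \cite[Theorem 2]{KSS} identifies $M(\alpha)$ with the measure of the domain of the natural extension.
\end{remark}

\section{Appendix}

Here we prove Lemma \ref{rohlin}. We use Lemmas \ref{orbit} and \ref{hole}, the positivity of $M(\alpha)$ and the limit (\ref{limit}), none of which depends on it. We write $T$ for $T_\alpha$.

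\subsection{The invariant measure}

Consider the functional
\[
u\mapsto\int(1+Q)^{-1}u\,d\nu=\sum_{k\geq0}(-1)^k\int Q^ku\,d\nu
\]
on $L^1(\nu)$. For $u\geq0$, Lemma \ref{hole} shows that the integrals on the right decrease, and that the sum lies between $\frac\alpha2\int u\,d\nu$ and $\int u\,d\nu$. So the functional is integration against a measure $\lambda$ with $\frac\alpha4m\leq\lambda\leq m$. The identity $u\circ R-u=(1+Q)(u\circ G-u)$ and the $G$-invariance of $\nu$ show that $\lambda$ is $R$-invariant.

Define a probability measure $\mu_\alpha$ on $I_\alpha$ by setting, for bounded measurable $F$,
\[
\int F\,d\mu_\alpha=\frac1{M(\alpha)}\int F^*\,d\lambda,\qquad F^*(t)=\sum_{0\leq j<\tau(t)}F(T^j(p(t))).
\]
It is $T$-invariant, because $(F\circ T-F)^*=F\circ p\circ R-F\circ p$ by Lemma \ref{orbit}. Summing $1/\abs{T'}$ over preimages gives $T_*m\leq2\sum_{n\geq1}n^{-2}\,m$. As $\tau$ is bounded, it follows that $\mu_\alpha$ has a bounded density $\rho_\alpha$. The term $j=0$ shows that $\rho_\alpha$ is also bounded away from $0$.

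By (\ref{limit}) with $u=F^*$ and $u=\tau$, the averages $N_i^{-1}\sum_{n<N_i}F(T^n(x))$ tend to $\int F\,d\mu_\alpha$ for Lebesgue almost every $x$. If $\mu'$ is any absolutely continuous invariant probability measure, Birkhoff's theorem then gives $\int F\,d\mu'=\int F\,d\mu_\alpha$. Hence $\mu'=\mu_\alpha$.

\subsection{Rohlin's formula}

Let $\mathcal P$ be the partition of $I_\alpha$ into the intervals on which the sign of $x$ and the digit $d=\lfloor1/\abs{x}+1-\alpha\rfloor$ are constant. The map $T$ is injective on each of them. The partition is a one-sided generator, since $\inf\abs{(T^2)'}>1$. It has finite entropy, since the two atoms with digit $d$ have measure $O(d^{-2})$. By the Kolmogorov--Sinai theorem (see \cite{Pa}), the entropy of $T$ is then the conditional entropy $H_{\mu_\alpha}(\mathcal P\mid T^{-1}\mathcal B)$, where $\mathcal B$ is the Borel $\sigma$-algebra.

By change of variables, the conditional probability of the atom containing $x$, given $T(x)$, is $\rho_\alpha(x)\big/\big(\abs{T'(x)}\rho_\alpha(T(x))\big)$. Since $\log\rho_\alpha$ is bounded and $\mu_\alpha$ is invariant,
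\[
h(\alpha)=\int\left(\log\abs{T'}+\log\rho_\alpha\circ T-\log\rho_\alpha\right)d\mu_\alpha=\int\ell\,d\mu_\alpha .
\]
This completes the proof of Lemma \ref{rohlin}.\qed

\begin{thebibliography}{99}

\bibitem{BDV} J.~Bourdon, B.~Daireaux, B.~Vall\'ee, \emph{Dynamical analysis of $\alpha$-Euclidean algorithms}, J. Algorithms \textbf{44} (2002), 246--285.

\bibitem{CT} C.~Carminati, G.~Tiozzo, \emph{Tuning and plateaux for the entropy of $\alpha$-continued fractions}, Nonlinearity \textbf{26} (2013), 1049--1070.

\bibitem{DKS} K.~Dajani, C.~Kraaikamp, S.~Sanderson, \emph{Inducing contractions of the mother of all continued fractions}, arXiv:2504.02350 (2025).

\bibitem{IK} M.~Iosifescu, C.~Kraaikamp, \emph{Metrical Theory of Continued Fractions}, Kluwer, Dordrecht, 2002.

\bibitem{KSS} C.~Kraaikamp, T.~A.~Schmidt, W.~Steiner, \emph{Natural extensions and entropy of $\alpha$-continued fractions}, Nonlinearity \textbf{25} (2012), 2207--2243.

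\bibitem{LM} L.~Luzzi, S.~Marmi, \emph{On the entropy of Japanese continued fractions}, Discrete Contin. Dyn. Syst. \textbf{20} (2008), 673--711; arXiv:math/0601576.

\bibitem{MCM} P.~Moussa, A.~Cassa, S.~Marmi, \emph{Continued fractions and Brjuno functions}, J. Comput. Appl. Math. \textbf{105} (1999), 403--415.

\bibitem{Nak} H.~Nakada, \emph{Metrical theory for a class of continued fraction transformations and their natural extensions}, Tokyo J. Math. \textbf{4} (1981), 399--426.

\bibitem{NN} H.~Nakada, R.~Natsui, \emph{The non-monotonicity of the entropy of $\alpha$-continued fraction transformations}, Nonlinearity \textbf{21} (2008), 1207--1225.

\bibitem{Pa} W.~Parry, \emph{Entropy and Generators in Ergodic Theory}, Benjamin, New York, 1969.

\bibitem{Ti} G.~Tiozzo, \emph{The entropy of Nakada's $\alpha$-continued fractions: analytical results}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{13} (2014), 1009--1037.

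\end{thebibliography}

\end{document}
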